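\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\lieg}[1]{\mathrm{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{recipe}[thm]{Recipe}

\begin{document}

\title{A short proof of Baur's normal form theorem for admissible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A parabolic subalgebra is called nice if the first graded part $\liea{g}_1$
of the associated grading contains a Richardson element. Baur gave recipes
for such an element in the classical Lie algebras. We prove her theorem by
solving the linear equation $[A,X]=Z$ with $A\in\liea{g}_0$ directly. The
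proof needs neither Jordan forms, nor dimensions of centralizers, nor the
classification of nice parabolic subalgebras. For one family of orthogonal
parabolic subalgebras the original recipe fails, and we repair it by
changing a single rectangle.

\section*{Introduction}
A parabolic subalgebra $\liea{p}$ of a complex semisimple Lie algebra
$\liea{g}$ comes with a grading $\liea{g}=\bigoplus_{j\in\ZZ}\liea{g}_j$ in
which $\liea{p}$ is the part of degree $\ge0$ and its nilradical $\liea{n}$
is the part of degree $>0$. An element $X\in\liea{n}$ with
$[\liea{p},X]=\liea{n}$ is called a Richardson element, after~\cite{ri}. If
one can be found in $\liea{g}_1$, then $\liea{p}$ is called nice. The Killing
form identifies the Richardson elements in $\liea{g}_1$ with the characters
of the opposite nilradical that are admissible in the sense of
Lynch~\cite{l}. The nice parabolic subalgebras were determined by Baur and
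Wallach~\cite{bw} and, as even good gradings, by Elashvili and
Kac~\cite{ek}.

For classical $\liea{g}$, Baur~\cite{b1} wrote down a sparse matrix
$X_R\in\liea{g}_1$. Her main theorem says that $X_R$ is a Richardson element
whenever $\liea{p}$ is nice. The argument compares the ranks of all powers of
$X_R$ with the generic ranks computed in~\cite[\S3]{bw}, and then passes from
the Jordan form to the dimension of the centralizer. The orthogonal rank
computations are left to the reader. Later constructions of Richardson
elements in orthogonal and symplectic Lie algebras, by Baur~\cite{b2} and by
Baur and Goodwin~\cite{bg}, are also verified through the Jordan form.

We compute no Jordan form. By a standard open orbit argument it is enough to
show $[\liea{g}_0,X_R]=\liea{g}_1$. In suitable bases the rectangles of $X_R$
are rectangular identity matrices, as in the line diagrams of Br\"ustle,
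Hille, Ringel and R\"ohrle~\cite[\S8]{bhrr}; see also~\cite{gr}. The equation
$[A,X_R]=Z$ can then be solved by substitution. One finds the entries above
the diagonals of the blocks of $A$ going from the first block to the middle,
and the remaining entries on the way back. The bilinear form enters only at
the turning point. This argument is the same for all classical types.

Section one contains the recipes and the theorem, and section two the two
facts about niceness that we use. In section three we solve the linear
equation. The bases are reorderings of the standard ones except for
orthogonal Lie algebras with an odd number of blocks. These are treated in
section four, where we also show that the recipe of~\cite{b1} has to be
corrected.

\section{Results}\label{section:results}
We use the matrix realizations of~\cite{b1}. Let $J_k$, or simply $J$, be the
$k\times k$ matrix with ones on the skew-diagonal and zeros elsewhere. Then
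$\liea{g}$ is either $\liea{sl}_N$ or $\{A: A\Gamma+\Gamma A^t=0\}$, with
$\Gamma=J_N$ for $\liea{so}_N$ and
$\Gamma=\left[\begin{smallmatrix}0&J\\-J&0\end{smallmatrix}\right]$ for
$\liea{sp}_N$. Up to an automorphism of $\liea{g}$, the subalgebra $\liea{p}$
consists of the block upper triangular elements of $\liea{g}$ for a sequence
of block lengths $(a_1,\dots,a_m)$, and $\liea{g}_j$ is the $j$th block
superdiagonal. For $\liea{so}_N$ and $\liea{sp}_N$ we have $a_i=a_{m+1-i}$,
and we speak of \emph{case (A)} if $m=2r$ and of \emph{case (B)} if $m=2r+1$.
For $\liea{so}_N$, a central pair $1,1$ in case (A) is always merged into one
block of length $2$.

Put $c=m$ for $\liea{sl}_N$, $c=r$ in case (A) and $c=r+1$ in case (B). For
$X\in\liea{g}_1$ let $X_i$ be the $a_i\times a_{i+1}$ rectangle in block
position $(i,i+1)$. Then $X$ is determined by $X_1,\dots,X_{c-1}$, which are
arbitrary, together with the central square $X_r$ in case (A).

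Matrices act on row vectors. So $\CC^N=W_1\oplus\dots\oplus W_m$ with
$W_i=\CC^{a_i}$, and $X_i$ maps $W_i$ to $W_{i+1}$. In each $W_i$ we write
$e_s$ for the $s$th standard vector and $\bar e_s=e_sJ$ for the $s$th one
from the end. Let $L_k$ and $U_k$ be the rectangles having $J_k$ in the lower
left, respectively upper right, corner and zeros elsewhere. Thus
\begin{equation}\label{eq:LU}
\bar e_sL_k=e_s,\qquad e_sU_k=\bar e_s\qquad(1\le s\le k),
\end{equation}
and each of them kills the other standard vectors. Finally, set
$d_i=\min\{a_i,a_{i+1}\}$, $b_i=\lfloor a_i/2\rfloor$ and
$B_i=\lceil a_i/2\rceil$. The following recipes define $X_R\in\liea{g}_1$
through its rectangles $X_i$.

\begin{recipe}\label{recipe:A}
Let $\liea{g}=\liea{sl}_N$, or suppose we are in case (A). For $i<c$ take
$X_i=L_{d_i}$ if $i$ is odd and $X_i=U_{d_i}$ if $i$ is even.

In case (A) take $X_r=J$ for $\liea{sp}_N$. For $\liea{so}_N$, form $X_r$ by
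placing $b_r$ copies of
$\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ along the
skew-diagonal, beginning at the lower left corner for odd $r$ and at the
upper right corner for even $r$.
\end{recipe}

\begin{recipe}\label{recipe:C}
Let $\liea{g}=\liea{sp}_N$, case (B). For $i\le r$ take
\[
X_i=\begin{cases}
L_{\lceil d_i/2\rceil}+U_{\lfloor d_i/2\rfloor}&\text{if $i$ is odd,}\\
L_{\lfloor d_i/2\rfloor}+U_{\lceil d_i/2\rceil}&\text{if $i$ is even.}
\end{cases}
\]
\end{recipe}

\begin{recipe}\label{recipe:BD}
Let $\liea{g}=\liea{so}_N$, case (B). Assume that either
$a_1\le\dots\le a_{r+1}$, or there is an index $l\le r$ with
\begin{equation}\label{eq:drop}
a_1\le\dots\le a_{l-1}<a_l,\qquad a_{l+1}=\dots=a_{r+1}=a_l-1 .
\end{equation}
In the first situation there is no $l$, and conditions such as $i\ne l$ hold
for all $i$. For $i\le r$ take $X_i$ as follows.
\begin{enumerate}
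\item[(a)] If $a_i\equiv a_{i+1}\pmod 2$ and $i\ne l-1$, take
$[\,0\ J_{a_i}\ 0\,]$, with zero blocks of equal width.
\item[(a$'$)] If $a_i\equiv a_{i+1}\pmod 2$ and $i=l-1$, take
$L_{b_i}+U_{b_i}$, with an additional $1$ at the centre of the rectangle when
$a_i$ is odd.
\item[(b)] If $i=l$ and $a_l$ is even, use the formula of
Recipe~\ref{recipe:C}.
\item[(c)] In all other cases take $L_{B_i}+U_{B_i}$.
\end{enumerate}
\end{recipe}

The second assertion below is Baur's theorem~\cite[Theorem 1.4]{b1}.

\begin{thm}\label{thm:main}
Let $\liea{p}$ be a parabolic subalgebra of a classical Lie algebra, given by
its block lengths.
\begin{enumerate}
\item Whenever the recipes define $X_R$, we have
$[\liea{g}_0,X_R]=\liea{g}_1$.
\item If $\liea{p}$ is nice, then $X_R$ is defined and
$[\liea{p},X_R]=\liea{n}$.
\end{enumerate}
\end{thm}

\begin{re}\label{re:compare}
These are Recipes 1.1--1.3 of~\cite{b1}, regrouped. We follow the arXiv
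version and have not compared it with the journal version or its erratum.
Three points need comment.

(i) For $\liea{sl}_N$ no rule is printed for $a_i>a_{i+1}$. We use the one in
Recipe 1.3, case (A), of~\cite{b1}. (The paragraph before that recipe has the
two parities exchanged.)

(ii) We correct two misprints in that recipe. The relation $a_{l+1}=a_l+1$
should be $a_l=a_{l+1}+1$, and $[\,0\ J_{B_i}\ 0\,]$, which has too few rows,
should be $[\,0\ J_{a_i}\ 0\,]$.

(iii) Rule (a$'$) is a real change: \cite{b1} uses rule (a) for $i=l-1$ as
well. The two rules agree if $a_{l-1}=1$. Whenever they differ, rule (a) does
not give a Richardson element, see Remark~\ref{re:counter}. So the recipe is
altered only where the original statement is false.
\end{re}

\section{Background on nice parabolic subalgebras}
The first lemma is well known. The argument appears in the proof
of~\cite[Theorem 2.1]{bw} and in~\cite[\S1]{bg}.

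\begin{lemma}\label{lemma:open}
If $\liea{p}$ is nice and $X\in\liea{g}_1$ satisfies
$[\liea{g}_0,X]=\liea{g}_1$, then $X$ is a Richardson element.
\end{lemma}

\begin{proof}
Let $G_0$ be the connected subgroup of the adjoint group with Lie algebra
$\liea{g}_0$. The orbit map $G_0\to\liea{g}_1$, $g\mapsto gX$, is a
submersion, so $G_0X$ is open. The condition $[\liea{p},Y]=\liea{n}$ on
$Y\in\liea{g}_1$ says that a linear map has maximal rank. It defines a
Zariski open set, which is nonempty by niceness and therefore dense. Hence
some $gX$ is a Richardson element. Since $g$ preserves $\liea{p}$ and
$\liea{n}$, so is $X$.
\end{proof}

Recipes~\ref{recipe:A} and~\ref{recipe:C} make sense for all block lengths.
The next lemma shows that Recipe~\ref{recipe:BD} applies to every nice
$\liea{p}$ of its type. The condition on the block lengths is contained
in~\cite[Theorems 1.2 and 1.4]{bw}; we give a direct proof.

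\begin{lemma}\label{lemma:shape}
Let $\liea{g}=\liea{so}_N$, case (B), and let $X\in\liea{g}_1$ be a
Richardson element. If $a_l>a_{l+1}$ for some $l\le r$, then~\eqref{eq:drop}
holds, and $X$ kills no nonzero vector of $W_{l-1}X$ (where $W_0=0$).
\end{lemma}

\begin{proof}
Choose $0\ne v\in W_l$ with $vX=0$. Suppose that some $u\in W_i$ with
$i\le m-l$ is linearly independent of $v$ and satisfies $uX\in\CC v$. As $Z$
runs through $\liea{g}$, the matrix $ZJ$ runs through all skew-symmetric
matrices, so $\lambda(Z)=uZJv^t$ is a nonzero linear form on $\liea{g}$. It
depends only on the block $(i,m+1-l)$, so it is nonzero on $\liea{n}$. But
$XJ=-JX^t$ and $vAJv^t=0$ give
\[
\lambda([A,X])=-uAJ(vX)^t-(uX)AJv^t=0\qquad(A\in\liea{g}).
\]
This contradicts $[\liea{p},X]=\liea{n}$, so there is no such $u$.

Thus $X$ is injective on $W_i$ for $i\le m-l$, $i\ne l$, its kernel on $W_l$
is $\CC v$, and $v\notin W_{l-1}X$. It follows that
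$a_1\le\dots\le a_{l-1}<a_l=a_{l+1}+1$ and
$a_{l+1}\le\dots\le a_{m-l}=a_{l+1}$.
\end{proof}

\section{The linear system, proofs}\label{section:proofs}
Let $X\in\liea{g}_1$, and let $A\in\liea{g}_0$ have diagonal blocks $A_i$.
The $i$th rectangle of $[A,X]$ is $A_iX_i-X_iA_{i+1}$. To describe what
happens in the middle we introduce an $a_c\times a_c$ matrix $\Omega$ with
$\Omega^t=\varepsilon\Omega$, $\varepsilon=\pm1$.

In case (B) let $\Omega$ be the central block of $\Gamma$. An element of
$\liea{g}_0$ is given by blocks $A_1,\dots,A_c$ subject only to
$A_c\Omega+\Omega A_c^t=0$.

In case (A) let $\Omega=X_cJ$. For every $Z\in\liea{g}_1$ the matrix $Z_cJ$
is symmetric for $\liea{sp}_N$ and skew-symmetric for $\liea{so}_N$. The
blocks $A_1,\dots,A_c$ are arbitrary and $A_{c+1}=-JA_c^tJ$. So the central
square of $[A,X]$, multiplied by $J$ on the right, is
$A_c\Omega+\Omega A_c^t$.

In both cases, $[\liea{g}_0,X]=\liea{g}_1$ follows if the system
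\begin{align}
A_iX_i-X_iA_{i+1}&=Z_i\qquad(1\le i<c),\label{eq:chain}\\
A_c\Omega+\Omega A_c^t&=S\label{eq:middle}
\end{align}
can be solved in square matrices $A_1,\dots,A_c$ for all $Z_i$ and all
$S=\varepsilon S^t$. For $\liea{sl}_N$ there is no $\Omega$, and only
\eqref{eq:chain} has to be solved, since we may subtract a scalar from $A$ to
make its trace zero.

\begin{defn}
Call $\Omega$ \emph{standard} if $\varepsilon=1$ and $\Omega=I$, or if
$\varepsilon=-1$ and $\Omega$ is block diagonal with blocks
$\pm\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, followed by
one $1\times1$ zero block when its size is odd.

Call $X$ \emph{horizontal} if $W_1,\dots,W_c$ have ordered bases such that
\begin{enumerate}
\item[(H1)] for $i<c$, the map $X_i$ sends the $k$th basis vector to the
$k$th basis vector if $k\le d_i$, and to zero if $k>d_i$;
\item[(H2)] the form $(w,w')\mapsto w\Omega w'^{\,t}$ on $W_c$ has standard
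Gram matrix.
\end{enumerate}
For $\liea{sl}_N$ only (H1) is required.
\end{defn}

The next lemma is the infinitesimal version of the classical Gram--Schmidt
process for symmetric and alternating forms.

\begin{lemma}\label{lemma:middle}
Let $\Omega$ be standard. Every $S=\varepsilon S^t$ equals
$T\Omega+\Omega T^t$ for some lower triangular matrix $T$.
\end{lemma}

\begin{proof}
Write $S=M+\varepsilon M^t$ with $M$ lower triangular, strictly so if
$\varepsilon=-1$. If $\varepsilon=1$, take $T=M$. If $\varepsilon=-1$, take
$T=M\Omega^t$. This is lower triangular because $\Omega$ is tridiagonal. The
matrix $\Omega^t\Omega$ differs from $I$ at most in the last diagonal entry,
and the last column of $M$ is zero. So $T\Omega=M$ and $\Omega T^t=-M^t$.
\end{proof}

\begin{prop}\label{prop:sweep}
If $X$ is horizontal, then $[\liea{g}_0,X]=\liea{g}_1$.
\end{prop}

\begin{proof}
Let $g_i$ be the matrix whose rows are the chosen basis of $W_i$. Replace
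$X_i,Z_i,A_i,\Omega,S$ by $g_iX_ig_{i+1}^{-1}$, $g_iZ_ig_{i+1}^{-1}$,
$g_iA_ig_i^{-1}$, $g_c\Omega g_c^t$, $g_cSg_c^t$. This preserves the system
\eqref{eq:chain}, \eqref{eq:middle}. So we may assume that $\Omega$ is
standard and that each $X_i$ with $i<c$ is a rectangular identity matrix.
Write $A(j,k)$ for the entries of a matrix $A$, and let $A(j,k)=0$ for
positions outside the matrix. Then~\eqref{eq:chain} reads
\begin{equation}\label{eq:entries}
A_i(j,k)-A_{i+1}(j,k)=Z_i(j,k)\qquad(j\le a_i,\ k\le a_{i+1}).
\end{equation}

Let $A_1$ be zero above the diagonal. For $i=1,\dots,c-1$ in turn, define the
entries of $A_{i+1}$ above the diagonal by
\[
A_{i+1}(j,k)=A_i(j,k)-Z_i(j,k)\qquad(j<k\le a_{i+1}).
\]
Let $Q$ be the strictly upper triangular part of $A_c$ obtained in this way.
Lemma~\ref{lemma:middle}, applied to $S-Q\Omega-\Omega Q^t$, gives a lower
triangular $T$ such that $A_c=Q+T$ satisfies~\eqref{eq:middle}. For
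$\liea{sl}_N$ take $T=0$. Now for $i=c-1,\dots,1$ in turn, define the
remaining entries of $A_i$ by
\[
A_i(j,k)=A_{i+1}(j,k)+Z_i(j,k)\qquad(k\le j\le a_i).
\]
The first pass solves the equations~\eqref{eq:entries} with $j<k$, and the
second solves those with $j\ge k$.
\end{proof}

\begin{lemma}\label{lemma:order}
The elements defined by Recipes~\ref{recipe:A} and~\ref{recipe:C} are
horizontal.
\end{lemma}

\begin{proof}
As the basis of $W_i$ take the first $a_i$ terms of the following sequence.
\[
\begin{array}{l|cc}
 & i\text{ odd} & i\text{ even}\\ \hline
\text{Recipe~\ref{recipe:A}} & \bar e_1,\bar e_2,\bar e_3,\dots
 & e_1,e_2,e_3,\dots\\
\text{Recipe~\ref{recipe:C}} & \bar e_1,e_1,\bar e_2,e_2,\dots
 & e_1,\bar e_1,e_2,\bar e_2,\dots
\end{array}
\]
Then (H1) is~\eqref{eq:LU}. For (H2), consider case (A) first. For
$\liea{sp}_N$ we have $\Omega=J^2=I$. For $\liea{so}_N$ the matrix
$\Omega=X_rJ$ is block diagonal with $b_r$ blocks
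$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. They begin at
the bottom for odd $r$ and at the top for even $r$, and so does our basis. In
Recipe~\ref{recipe:C}, the alternating form $\Omega$ pairs $e_s$ only with
$\bar e_s$, with value $\pm1$, and these are the basis vectors numbered
$2s-1$ and $2s$ in some order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The element $X_R$ is horizontal by Lemma~\ref{lemma:order} and
Proposition~\ref{prop:orth} below. So Proposition~\ref{prop:sweep} gives (1).
If $\liea{p}$ is nice, then $X_R$ is defined by Lemma~\ref{lemma:shape}, and
(2) follows from (1) and Lemma~\ref{lemma:open}.
\end{proof}

\section{The orthogonal Lie algebras in case (B)}
In this section $X_1,\dots,X_r$ are the rectangles of Recipe~\ref{recipe:BD},
and $\Omega=J$. Call a matrix $P$ \emph{balanced} if it is real, its rows are
linearly independent, and $PJ=JP$. The last condition says that $P$ is
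unchanged by a half turn. Products of balanced matrices are balanced. If $P$
is balanced, then
\[
PJP^t=J\,PP^t
\]
is invertible, because $PP^t$ is positive definite. In other words,
\emph{the form $J$ is nondegenerate on the row space of a balanced matrix}.

\begin{lemma}\label{lemma:balanced}
For $i\ne l$ the rectangle $X_i$ is balanced. If~\eqref{eq:drop} holds, then
$X_l$ maps $W_l$ onto $W_{l+1}$, and $X_{l-1}X_l$ is balanced when $l>1$.
\end{lemma}

\begin{proof}
For $i\ne l$ we have $a_i\le a_{i+1}$, and in rule (c) also
$2B_i\le a_{i+1}$. So $X_i$ has at least one $1$ in each row and at most one
in each column, and its other entries are zero. It is unchanged by a half
turn, which exchanges $L_k$ and $U_k$. Hence it is balanced.

Assume~\eqref{eq:drop} and put $B=B_l$. The map $X_l$ sends $e_s$ to
$\bar e_s$ and $\bar e_s$ to $e_s$ for $s<B$. In the middle it acts by
\begin{equation}\label{eq:centre}
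\begin{aligned}
(e_B+\bar e_B)X_l&=e_B=\bar e_B&&\text{if }a_l=2B,\\
e_BX_l&=e_{B-1}+\bar e_{B-1}&&\text{if }a_l=2B-1 .
\end{aligned}
\end{equation}
In particular it is onto.

Let $l>1$ and $b=b_{l-1}$, so that $b<B$. By rules (a$'$) and (c), for
$s\le b$ the $s$th rows of $X_{l-1}$ from the top and from the bottom are
$\bar e_s$ and $e_s$. The corresponding rows of $X_{l-1}X_l$ are $e_s$ and
$\bar e_s$. If $a_{l-1}$ is odd, there is also a middle row.
\begin{itemize}
\item If $a_l$ is even, the middle row of $X_{l-1}$ is
$e_{b+1}+\bar e_{b+1}$. Its image is $e_{b+1}+\bar e_{b+1}$ if $b+1<B$, and
$e_B=\bar e_B$ if $b+1=B$.
\item If $a_l$ is odd, the middle row is $e_B$. Its image is
$e_{B-1}+\bar e_{B-1}$, and $b<B-1$ because $a_{l-1}<a_l$.
\end{itemize}
In each case the image is nonzero, is fixed by $J$, and vanishes in the first
$b$ and last $b$ positions. So $X_{l-1}X_l$ is balanced.
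\end{proof}

\begin{prop}\label{prop:orth}
The element defined by Recipe~\ref{recipe:BD} is horizontal.
\end{prop}

\begin{proof}
Put $P_i=X_i\cdots X_r\colon W_i\to W_{r+1}$ and $P_{r+1}=I$. By
Lemma~\ref{lemma:balanced}, $P_i$ is balanced for $i\ne l$; for $i<l$ we
treat $X_{l-1}X_l$ as a single factor. So for $i\ne l$ the maps $P_i$ are
injective, and their images form an increasing chain of nondegenerate
subspaces of $W_{r+1}$. Taking the orthogonal complement of each in the next,
we find an orthonormal basis $w_1,w_2,\dots$ of $W_{r+1}$ such that
$w_1,\dots,w_{a_i}$ span $W_iP_i$ for all $i\ne l$. This gives (H2).

For $i\ne l$, give $W_i$ the basis that $P_i$ maps to $w_1,\dots,w_{a_i}$.
If~\eqref{eq:drop} holds, then $P_l$ is onto and its kernel is a line. Give
$W_l$ the basis consisting of preimages of $w_1,\dots,w_{a_l-1}$, followed by
a nonzero vector of the kernel. If $l>1$, choose as the first $a_{l-1}$
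preimages the images under $X_{l-1}$ of the basis of $W_{l-1}$. Then (H1)
holds for $i=l-1$ by construction. For all other $i$ it follows from
$P_i=X_iP_{i+1}$ and the injectivity of $P_{i+1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end by showing that
rule (a$'$) is needed.

\begin{re}\label{re:counter}
Assume~\eqref{eq:drop} with $l>1$, $a_{l-1}\ge2$ and
$a_{l-1}\equiv a_l\pmod2$, and take $X_{l-1}=[\,0\ J_{a_{l-1}}\ 0\,]$. Then
$W_{l-1}X_{l-1}$ contains the two middle standard vectors of $W_l$ if $a_l$
is even, and the three middle ones if $a_l$ is odd. In the first case $X_l$
kills one of the two. In the second it kills $e_{B-1}-e_B+\bar e_{B-1}$,
by~\eqref{eq:centre}. By Lemma~\ref{lemma:shape} the resulting matrix is not
a Richardson element.

Such parabolic subalgebras can be nice. The sequence $(2,4,3,4,2)$ in
$\liea{so}_{15}$ is nice by~\cite[Theorem 1.2]{bw}, and rule (a) would give
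\[
X_1X_2=
\begin{bmatrix}0&0&1&0\\0&1&0&0\end{bmatrix}
\begin{bmatrix}0&0&1\\0&1&0\\0&0&0\\1&0&0\end{bmatrix}
=\begin{bmatrix}0&0&0\\0&1&0\end{bmatrix},
\]
which has rank $1$ instead of $2$. Rule (a$'$) uses the same number of root
spaces as rule (a), so the correction does not enlarge the support of $X_R$.
\end{re}

\begin{thebibliography}{BHRR}

\bibitem[B1]{b1} K. Baur, \emph{A normal form for admissible characters in
the sense of Lynch}, Represent. Theory \textbf{9} (2005), 30--45; erratum,
ibid., 525. Statement numbers refer to arXiv:math/0410325.

\bibitem[B2]{b2} K. Baur, \emph{Richardson elements for classical Lie
algebras}, J. Algebra \textbf{297} (2006), 168--185.

\bibitem[BG]{bg} K. Baur, S. M. Goodwin, \emph{Richardson elements for
parabolic subgroups of classical groups in positive characteristic}, Algebr.
Represent. Theory \textbf{11} (2008), 275--297.

\bibitem[BW]{bw} K. Baur, N. Wallach, \emph{Nice parabolic subalgebras of
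reductive Lie algebras}, Represent. Theory \textbf{9} (2005), 1--29; erratum,
ibid., 267. Statement numbers refer to arXiv:math/0409295.

\bibitem[BHRR]{bhrr} T. Br\"ustle, L. Hille, C. M. Ringel, G. R\"ohrle,
\emph{The $\Delta$-filtered modules without self-extensions for the Auslander
algebra of $k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory \textbf{2}
(1999), 295--312.

\bibitem[EK]{ek} A. G. Elashvili, V. G. Kac, \emph{Classification of good
gradings of simple Lie algebras}, Amer. Math. Soc. Transl. Ser. 2
\textbf{213} (2005), 85--104; arXiv:math-ph/0312030.

\bibitem[GR]{gr} S. Goodwin, G. R\"ohrle, \emph{Prehomogeneous spaces for
parabolic group actions in classical groups}, J. Algebra \textbf{276} (2004),
383--398.

\bibitem[L]{l} T. E. Lynch, \emph{Generalized Whittaker vectors and
representation theory}, Ph.D. thesis, M.I.T., 1979.

\bibitem[R]{ri} R. W. Richardson, \emph{Conjugacy classes in parabolic
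subgroups of semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6}
(1974), 21--24.

\end{thebibliography}

\end{document}
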